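\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\LL}{\mathscr L}
\newcommand{\XX}{\mathscr X}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\ze}{\operatorname{ze}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Regions of toric pseudoarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Delucchi and Knauer counts the regions of the toric pseudoarrangement defined by a sliding group action on a finitary affine oriented matroid (FAOM): their number is the value at $(1,0)$ of the Tutte polynomial of the action. We give a short proof from the covector axioms. Every orbit of pseudohyperplanes is dual to a directed path, and the formula follows by matching vertices of paths with outgoing edges. No shellings, PL topology, Euler characteristics or M\"obius functions are needed.
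\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{Keywords:} Affine oriented matroids, toric arrangements, Tutte polynomials

\noindent\textbf{MSC code:} 52C40, 52C35, 05B35

\section{Introduction}

\subsection{Subject, result and outline}
Delucchi and Knauer \cite{DK} attach to a suitable action $\alpha$ of a lattice $G$ on an FAOM a space $T$ with an arrangement $\mathscr A_\alpha$ of subspaces. Their main enumerative result \cite[Theorem 5.22]{DK}, which responds to a question in \cite{ER}, is the formula
$$
\left|\pi_0\left(T\setminus\cup\mathscr A_\alpha\right)\right|=T_\alpha(1,0),
$$
where $T_\alpha$ is the Tutte polynomial of the action \cite{DR}. We prove it as Theorem~\ref{thm:main}, in three steps.

\begin{itemize}
\item Any family of parallel elements of an FAOM has a {\bf dual tree} (Section~\ref{sec:faom}).
\item If the family is an orbit, the tree is a {\bf directed path}. As a consequence, a central set has full rank exactly when its stabilizer is trivial (Section~\ref{sec:actions}).
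\item We remove the orbits one at a time, matching each vertex of a path with the edge that leaves it. This turns the number of regions into a signed count of {\bf free orbits of central sets}, which is $T_\alpha(1,0)$ (Section~\ref{sec:toric}).
\end{itemize}

From \cite{DK} we take only definitions. The single result that we quote is that the zero sets of a finite oriented matroid are the flats of a matroid. We neither use nor reprove the separate statement that $T$ is a torus \cite[Theorem 5.16]{DK}.

\begin{remark}
The proof in \cite{DK}, the only earlier one we know in this generality, is topological. It builds a homeomorphism between the covector complex and a cubical subdivision of $\mathbb R^d$ out of shellable balls, and deduces that all components of intersections in $\mathscr A_\alpha$ are tori. It then applies Zaslavsky's dissection theorem \cite{Z77} and the formula for characteristic polynomials from \cite{DR}. It also relies on finite restrictions of an FAOM being affine oriented matroids. This does not follow from the axioms alone (Example~\ref{ex:tree}), and our proof avoids it.
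\end{remark}

\subsection{Two lines of earlier work}

\subsubsection{Finite arrangements}
Counting regions by removing one hyperplane at a time is classical. Winder \cite{W} expressed their number as a signed count of subsets; see Zaslavsky \cite{Z75} for the general theory and Las Vergnas \cite{LV} for oriented matroids. Regions can also be labeled by no-broken-circuit sets \cite{JO}, and the two are equinumerous in every finite complex of oriented matroids \cite{DPW}. The closest finite counterpart of our matching is the stepwise bijection of Fu, Peng, Wang and Yang \cite{FPWY}.
\begin{itemize}
\item Proposition~\ref{prop:count} is a periodic version of this method. Infinitely many hyperplanes are removed at each step, and the terms left unmatched either cancel or have a nontrivial stabilizer.
\end{itemize}

\subsubsection{Arrangements on tori}
For arrangements of subtori the count is due to Ehrenborg, Readdy and Slone \cite{ERS}, see also Lawrence \cite{L}, and its Tutte polynomial form is due to Moci \cite{M}. Bergerov\'a \cite{B} uses deletion and restriction for toric arrangements in general position. Khovanskii, Kiritchenko and Timorin \cite{KKT} study pseudotoric arrangements, whose flats are tori by definition.
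\begin{itemize}
\item In place of the statement that a flat is a $k$-torus, we use that its stabilizer is $\mathbb Z^k$ (Proposition~\ref{prop:stab}). The distinction between paths and stars in the proof is an elementary case of the one between essential and inessential hyperplanes of cube complexes \cite{CS}.
\end{itemize}

\section{Finitary affine oriented matroids}\label{sec:faom}

For $X,Y\in\{+,-,0\}^E$ write
$$
\ze(X):=\{e\mid X(e)=0\},\qquad S(X,Y):=\{e\mid X(e)=-Y(e)\neq0\}.
$$
The vector $X\circ Y$ arises from $X$ by filling its zeros with the entries of $Y$, and $X\oplus Y$ arises from $X\circ Y$ by setting the entries in $S(X,Y)$ to zero. Fix a nonempty set $\LL\subseteq\{+,-,0\}^E$ of {\em covectors}. For $e\in S(X,Y)$, let $I_e(X,Y)$ consist of the $Z\in\LL$ that vanish at $e$ and agree with $X\circ Y$ outside $S(X,Y)$. Let $I(X,Y)$ be the union of these sets, and put
$$
\PP:=\{X\oplus(-Y)\mid X,Y\in\LL,\ I(X,-Y)=I(Y,-X)=\emptyset\}.
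$$
Both $\oplus$ and $I$ are symmetric in their arguments, and $\PP=-\PP$.

\begin{definition}[{\cite[Definition 3.1]{DK}}]
The pair $(E,\LL)$ is an {\em FAOM} if the following hold for all $X,Y\in\LL$.
\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\LL$.
\item[(SE)] $I_e(X,Y)\neq\emptyset$ for every $e\in S(X,Y)$.
\item[(P)] $P\circ X\in\LL$ for every $P\in\PP$.
\item[(S)] $S(X,Y)$ is finite.
\item[(Z)] $\ze(X)$ is finite.
\item[(I)] Finitely many covectors lie below $X$ in the componentwise order given by $0<+$ and $0<-$.
\end{itemize}
\end{definition}

From now on $(E,\LL)$ is an FAOM. It is closed under composition, because $X\circ Y=X\circ-(X\circ-Y)$. An element that vanishes on no covector has constant sign by (SE), and deleting all such elements affects neither the axioms nor the two sides of the formula. So we assume, as in \cite{DR}, that there are none.

\subsection{Flats and rank}
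For $A\subseteq E$ let $\LL_A$ be the set of covectors that vanish on $A$. The set $A$ is {\em central} if $\LL_A\neq\emptyset$, and $\KK$ denotes the family of central sets. The {\em flats} are the zero sets of covectors. They are finite and closed under intersection, since $\ze(X)\cap\ze(Y)=\ze(X\circ Y)$. Thus a central set $A$ lies in a least flat $\cl(A)$, which consists of the elements that vanish on all of $\LL_A$.

We quote the following fact \cite[\S4.1, Proposition 4.1.13]{BLSWZ}: a system of sign vectors on a finite set that contains $0$ and satisfies (FS) and (SE) is an oriented matroid, and its zero sets are the flats of a matroid. This applies to the restriction of $\LL$ to a flat. Hence every flat carries a matroid with closure operator $\cl$. The rank $\rk(A)$ of a central set is the length of a maximal chain of flats inside $\cl(A)$, so it is the same in all these matroids. A {\em basis} is an inclusion-maximal central set $B$ with $\rk(B)=|B|$. Its closure is a maximal flat.

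\begin{definition}
An element $e$ {\em crosses} $A$ if $A\cup e$ is central and $e\notin\cl(A)$. In this case $\rk(A\cup e)=\rk(A)+1$.
\end{definition}

\subsection{Parallelism and trees}
As in \cite{BCK}, a {\em fiber} is a nonempty subset of $\LL$ defined by prescribing the values of some coordinates. Fibers satisfy (FS) and (SE), because both operations keep every entry on which $X$ and $Y$ agree. By (SE),
\begin{equation}\label{eq:const}
\text{an element that vanishes nowhere on a fiber is constant on it.}
\end{equation}
In particular,
\begin{equation}\label{eq:vertex}
\text{if $\cl(A)$ is a maximal flat, then $\LL_A$ consists of one covector.}
\end{equation}
Two elements $e,f$ are {\em parallel} if $\{e,f\}$ is not central.

\begin{lemma}\label{lem:tree}
Let $\XX$ be a fiber and $D$ a set of pairwise parallel elements, none of which vanishes on all of $\XX$. Then the restrictions $X_{|D}$, $X\in\XX$, are the vertices and edges of a directed tree $\Gamma(\XX,D)$. The vertices are the restrictions without zeros. An edge has one zero, and replacing it by $-$ or $+$ gives its tail or head. Each $e\in D$ that vanishes somewhere on $\XX$ is the zero of exactly one edge, which we also call $e$.
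\end{lemma}

\begin{proof}
The restrictions satisfy (FS), (SE) and (S), and each has at most one zero. If $Z(e)=0$, choose $Y$ with $Y(e)\neq0$; then $Z\circ Y$ and $Z\circ-Y$ are the two ends of $Z$. Two distinct edges with the same zero would be separated by some element, and eliminating it would give two zeros. A cycle would change some coordinate twice and so use an edge twice. Hence there are no cycles.

Given distinct vertices $U,W$, take $e\in S(U,W)$ and an edge $Z\in I_e(U,W)$. Its ends are $Z\circ U$ and $Z\circ W$. Both $S(U,Z\circ U)$ and $S(W,Z\circ W)$ lie in $S(U,W)\setminus e$. By induction on $|S(U,W)|$, the vertices $U$ and $W$ are connected.
\end{proof}

\section{Group actions}\label{sec:actions}

\begin{definition}[{\cite[Section 5]{DK}}]
An {\em action} $\alpha$ of a group $G$ on $(E,\LL)$ is an action on $E$ such that $\LL$ is invariant under the rule $(gX)(ge)=X(e)$. It is {\em free} if $G$ acts freely on $\LL$. It is {\em sliding} if $ge$ is equal or parallel to $e$ for all $g$ and $e$.
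\end{definition}

In this section and the next we assume the following.
\begin{itemize}
\item[(H1)] $G$ is a finitely generated free abelian group, and $\alpha$ is free and sliding.
\item[(H2)] $\KK/G$ is finite.
\item[(H3)] There is a basis $B$ each of whose elements is parallel to infinitely many elements.
\end{itemize}

\begin{remark}
These conditions hold in the setting of \cite[Theorem 5.22]{DK}. Condition (H1) is assumed there. Condition (H2) says that $E/G$ and the multiplicities in Definition~\ref{def:tutte} are finite, that is, that $T_\alpha$ is defined. The remaining hypothesis there, written $B\subseteq E^{**}$, says that the parallelism class of each $b\in B$ is totally ordered without extreme elements. This implies (H3).
\end{remark}

By (H2) the central sets have a largest rank $d$. A central set meets each orbit at most once. So if $A\cup gA$ is central, then $g$ fixes $A$ pointwise. It follows that the stabilizer $G_A$ of a central set $A$ fixes $\cl(A)$ pointwise. Moreover, \eqref{eq:vertex} and freeness give
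\begin{equation}\label{eq:free}
G_A=1\quad\text{if $\cl(A)$ is a maximal flat.}
\end{equation}

Axiom (P) and condition (H3) enter only through the next lemma.

\begin{lemma}\label{lem:P}
Every $P\in\PP$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:vertex} we can write $\LL_B=\{V\}$. The support of $P$ is $S(P\circ V,(-P)\circ V)$, which is finite by (P) and (S). So every $b\in B$ is parallel to some $f$ with $P(f)=0$. For $W\in\LL_f$, both $P\circ W$ and $(-P)\circ W$ lie in $\LL_f$. They agree at $b$ by \eqref{eq:const}, so $P(b)=0$. Thus $P\circ V$ and $(-P)\circ V$ lie in $\LL_B$. They are therefore equal, and $P=0$.
\end{proof}

\subsection{Actions on trees}
If $e$ crosses $A$, then so does every element of the orbit $G_Ae$. Lemma~\ref{lem:tree} gives a directed tree
$$
\Gamma(A,e):=\Gamma(\LL_A,G_Ae)
$$
with edge set $G_Ae$. The group $G_A$ acts on it, preserving directions.

\begin{lemma}\label{lem:leaf}
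If $e$ crosses $A$, then $\Gamma(A,e)$ has no leaves.
\end{lemma}

\begin{proof}
Take a counterexample with $\rk(A)$ as large as possible. By transitivity every edge contains a leaf. In particular, there are at least two leaves. Let $v$ be a leaf on the edge $e$, and let $\XX_v$ be the set of covectors in $\LL_A$ that restrict to $v$. The coordinate $e$ is constant on either side of the edge $e$, so
\begin{equation}\label{eq:leaf}
\XX_v=\{X\in\LL_A\mid X(e)=v(e)\}.
\end{equation}
We show that $\XX_v$ is finite, and then use two leaves to contradict Lemma~\ref{lem:P}.

\smallskip\noindent
{\em (a) If $f$ crosses $A$, then $e$ does not cross $A\cup f$.}
Otherwise $\Gamma(A\cup f,e)$ is defined, and its edges belong to $G_Ae$. By \eqref{eq:leaf}, none of them vanishes on an $X\in\LL_{A\cup f}$ with $X(e)=v(e)$. So one end of $e$ is a leaf of this tree too, against the choice of $A$.

\smallskip\noindent
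{\em (b) $G_{A\cup e}=1$.}
Let $A\cup\{e,f\}$ be central, with $f\notin\cl(A)$. Then $e\in\cl(A\cup f)$ by (a), and matroid exchange gives $f\in\cl(A\cup e)$. Hence $\cl(A\cup e)$ is a maximal flat, and \eqref{eq:free} applies.

\smallskip\noindent
{\em (c) $\XX_v$ is finite.}
Let $M$ be the set of elements outside $\cl(A)$ that vanish somewhere on $\XX_v$. For $f\in M$ we have $e\notin\cl(A\cup f)$, so by (a) the element $e$ vanishes nowhere on $\LL_{A\cup f}$. Then \eqref{eq:const} and \eqref{eq:leaf} give $\LL_{A\cup f}\subseteq\XX_v$. Suppose $g(A\cup f)=A\cup f'$ with $f,f'\in M$. Then $A\cup gA$ is central, so $g\in G_A$. Moreover $\XX_{gv}$ and $\XX_v$ both contain $\LL_{A\cup f'}$. Thus $g$ fixes the leaf $v$ and its edge $e$, and $g=1$ by (b). So the sets $A\cup f$, $f\in M$, lie in distinct orbits, and $M$ is finite by (H2). By \eqref{eq:const}, all members of $\XX_v$ agree outside $M$.

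\smallskip
Now let $w\neq v$ be another leaf. The same arguments apply to $w$ and its edge, so we can choose $X\in\XX_v$ and $Y\in\XX_w$ with $|S(X,Y)|$ maximal. By \eqref{eq:leaf} we have $e\in S(X,Y)$.

Suppose that $Z\in I_f(X,-Y)$ for some $f\in S(X,-Y)$. Then $Z$ agrees with $X$ on $A\cup S(X,Y)$. Hence $Z\circ-Y$ lies in $\XX_v$ and is separated from $Y$ by $S(X,Y)$ and also by $f$, which contradicts maximality. Therefore $I(X,-Y)=\emptyset$, and by symmetry $I(Y,-X)=\emptyset$. So $X\oplus(-Y)$ lies in $\PP$ and is nonzero at $e$, contradicting Lemma~\ref{lem:P}.
\end{proof}

\begin{lemma}\label{lem:path}
If $e$ crosses $A$, then $\Gamma(A,e)$ is a two-way infinite directed path, and $G_A/G_{A\cup e}\cong\mathbb Z$ is its group of translations.
\end{lemma}

\begin{proof}
Since $G_A$ is abelian and transitive on edges, an element that fixes one edge fixes all edges, and an element that fixes one head fixes all heads. Suppose that two distinct edges $f$ and $gf$ have the same head. Then $g$ fixes every head and no edge. It cannot fix two vertices, as it would fix the path between them. So all edges have the same head and their tails are leaves, contradicting Lemma~\ref{lem:leaf}. Likewise, no two edges have the same tail.

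As there are no leaves, every vertex has exactly one incoming and one outgoing edge. The group $G_A$ acts on this path by translations, transitively on edges and with kernel $G_{A\cup e}$.
\end{proof}

\subsection{Stabilizers}

\begin{proposition}\label{prop:stab}
For every central set $A$ we have $G_A\cong\mathbb Z^{d-\rk(A)}$.
\end{proposition}

\begin{proof}
Build $A$ from $\emptyset$ one element at a time. An element of the current closure changes neither the rank nor the stabilizer. Any other element raises the rank by one and, by Lemma~\ref{lem:path}, lowers the rank of the stabilizer by one. Thus $\rank G_A=\rank G-\rk(A)$. Taking $\rk(A)=d$, we get $\rank G=d$ from \eqref{eq:free}.
\end{proof}

\begin{remark}
Although we do not need it, this confirms that $(E,\KK,\rk)$ is a semimatroid in the sense of \cite{DR}. Only two axioms go beyond a single flat. First, if $A,A'\in\KK$ and $\rk(A)=\rk(A\cap A')$, then $A\cup A'\subseteq\cl(A')$ is central. Second, if $\rk(A)<\rk(A')$, then some $g\in G_A$ moves some $e\in A'\setminus A$ and so translates $\Gamma(\emptyset,e)$. For $X\in\LL_A$ and large $n$, the element $e$ separates $g^nX$ from $g^{-n}X$. Hence $A\cup e$ is central by \eqref{eq:const}.
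\end{remark}

\section{Toric pseudoarrangements}\label{sec:toric}

\begin{definition}[{\cite[Definition 5.18]{DK}}]
Let $\Vert\LL\Vert$ be the realization of the order complex of $\LL$, and let $\mathscr H_e$ be the subcomplex spanned by $\LL_e$. The {\em toric pseudoarrangement} $\mathscr A_\alpha$ consists of the images of the $\mathscr H_e$ in $T:=\Vert\LL\Vert/G$.
\end{definition}

Let $\mathscr R$ be the set of covectors without zeros. It is empty if some element vanishes on all of $\LL$, and we allow this case.

\begin{lemma}\label{lem:regions}
The components of $T\setminus\cup\mathscr A_\alpha$ are in bijection with $\mathscr R/G$.
\end{lemma}

\begin{proof}
An interior point of the simplex $X_0<\dots<X_j$ lies in $\mathscr H_e$ exactly when $X_j(e)=0$. So the complement of $\bigcup_e\mathscr H_e$ is the union of the open stars of the vertices in $\mathscr R$. These stars are connected, and they are disjoint because members of $\mathscr R$ are maximal in $\LL$. Their images in $T$ are open and connected. Two images coincide if the vertices lie in the same orbit, and are disjoint otherwise.
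\end{proof}

For a central set $A$ put $\varepsilon(A):=(-1)^{|A|-\rk(A)}$. Call an orbit {\em free} if its stabilizers are trivial.

\begin{proposition}\label{prop:count}
We have
$$
|\mathscr R/G|=\sum_{GA\in\KK/G,\ G_A=1}\varepsilon(A).
$$
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_m$ be the orbits in $E$, and put $D_k:=a_1\cup\dots\cup a_k$. Let $\Omega_k$ be the $G$-set of pairs $p=(A,R)$, with $A\subseteq E\setminus D_k$ and $R\in\{+,-\}^{D_k}$, for which
$$
\LL_p:=\{X\in\LL_A\mid X_{|D_k}=R\}
$$
is nonempty. Give $p$ the sign $\varepsilon(A)$, and let $N_k$ be the sum of the signs of the free orbits in $\Omega_k$. Since $\Omega_m\cong\mathscr R$ and $\Omega_0\cong\KK$, the claim is that $N_m=N_0$. We prove by induction, starting from (H2), that $\Omega_k/G$ is finite and $N_k=N_{k-1}$.

Call $p=(A,R)\in\Omega_{k-1}$ a {\em root} if $A\cap a_k=\emptyset$. Every member of $\Omega_{k-1}$ or $\Omega_k$ lies over a unique root, obtained by forgetting $a_k$. The members of $\Omega_{k-1}$ over a root $p$ are $p$ itself and the pairs $(A\cup e,R)$ where $e\in a_k$ vanishes somewhere on $\LL_p$. There are two kinds of roots.

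\begin{itemize}
\item[(i)] {\em Some $e\in a_k$ lies in $\cl(A)$.} No member of $\Omega_k$ lies over $p$. In $\Omega_{k-1}$ only $p$ and $(A\cup e,R)$ do. They have the same stabilizer and opposite signs, so their contributions to $N_{k-1}$ cancel.

\item[(ii)] {\em No $e\in a_k$ lies in $\cl(A)$.} Since $\LL_p\circ\LL_A\subseteq\LL_p$, no $e\in a_k$ vanishes on all of $\LL_p$. The tree $\Gamma(\LL_p,a_k)$ is a subtree of $\Gamma(\emptyset,e)$ for $e\in a_k$, hence a directed path by Lemma~\ref{lem:path}. Its vertices correspond to the members of $\Omega_k$ over $p$. Its edges correspond to the members of $\Omega_{k-1}$ over $p$ other than $p$. All have sign $\varepsilon(A)$, because every edge crosses $A$. Send each vertex to the edge that leaves it, and send the last vertex, if there is one, to $p$.
\end{itemize}

This defines an equivariant injection $\Omega_k\to\Omega_{k-1}$, so $\Omega_k/G$ is finite. The injection preserves signs and stabilizers. Apart from the pairs in (i), it misses only the roots $p$ whose path has no last vertex. Such a path has infinitely many edges. As $\Omega_{k-1}/G$ is finite, some $g\neq1$ maps one of the corresponding pairs to another, and then $gp=p$. So the orbit of $p$ is not free, and $N_k=N_{k-1}$.
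\end{proof}

\begin{definition}[\cite{DR}]\label{def:tutte}
For $J\subseteq E/G$ let $m_\alpha(J)$ be the number of orbits of central sets with image $J$ in $E/G$. If $m_\alpha(J)\neq0$, let $\rk_\alpha(J)$ be the largest rank of such a set. The {\em Tutte polynomial} of $\alpha$ is
$$
T_\alpha(x,y):=\sum_{J:\ m_\alpha(J)\neq0}m_\alpha(J)\,(x-1)^{d-\rk_\alpha(J)}(y-1)^{|J|-\rk_\alpha(J)}.
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 5.22]{DK}}]\label{thm:main}
Let $\alpha$ be a free and sliding action of a finitely generated free abelian group on an FAOM, such that $T_\alpha$ is defined. Suppose that every element of some basis $B$ has infinitely many parallels, as is the case if $B\subseteq E^{**}$. Then
$$
\left|\pi_0\left(T\setminus\cup\mathscr A_\alpha\right)\right|=T_\alpha(1,0).
$$
\end{theorem}

\begin{proof}
Let $A$ be a central set with image $J$. Then $|A|=|J|$. Since $G$ is abelian, $G_A=\bigcap_{e\in A}G_e$ depends only on $J$. By Proposition~\ref{prop:stab} so does $\rk(A)$, which therefore equals $\rk_\alpha(J)$. Hence
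$$
T_\alpha(1,0)=\sum_{GA\in\KK/G,\ \rk(A)=d}\varepsilon(A).
$$
Again by Proposition~\ref{prop:stab}, the conditions $\rk(A)=d$ and $G_A=1$ are equivalent. Proposition~\ref{prop:count} and Lemma~\ref{lem:regions} complete the proof.
\end{proof}

\begin{example}
Let $\mathbb Z^2$ translate the lines $x=i$, $y=j$ and $x+y=k$, where $i,j,k\in\mathbb Z$. The free orbits of central sets are three orbits of pairs and one orbit of triples. The formula gives $3-1=2$, the number of triangles in the torus.
\end{example}

\section{An open question}

The following example shows why we did not pass to finite restrictions in order to use the theory of finite affine oriented matroids.

\begin{example}\label{ex:tree}
Let $E$ be the edge set of the $3$-regular tree, directed away from a vertex $o$. Each vertex or edge midpoint $p$ gives a sign vector $X_p$ that records its position relative to the midpoints of all edges. These vectors satisfy (FS), (SE), (S), (Z) and (I). If $p\neq q$, prolong the path from $q$ to $p$ up to a midpoint $r$ beyond $p$. Then $X_r\in I(X_p,-X_q)$. Hence $\PP\subseteq\{0\}$, axiom (P) holds, and we have an FAOM.

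Now restrict to the three edges at $o$. There the covectors $(+,-,-)$ and $(-,+,-)$ give $(+,-,0)\in\PP$, but $(+,-,0)\circ(-,-,+)=(+,-,+)$ is not a covector. So (P) is not preserved by deletion. Also, $\Vert\LL\Vert$ is not a manifold. Thus \cite[Theorems 2.16 and 3.20]{DK} need a further hypothesis on infinite ground sets, whereas Theorem~\ref{thm:main} holds with the axioms as they stand.
\end{example}

\begin{itemize}
\item[(Q1)] Suppose that the central sets of an FAOM form a semimatroid and that $\Vert\LL\Vert$ is a manifold. Does every finite restriction satisfy (P)?
\end{itemize}

\end{document}
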